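\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\bP}{\mathbb{P}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\fm}{\mathfrak{m}}

\begin{document}

\title[Slab functions and tropical discs]{Slab functions, open GW invariants and the Lie algebra of tropical discs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be the canonical bundle of a toric Fano manifold of any dimension. We show that the Gross--Siebert slab function of $X$ is the denominator function of a Lie algebra spanned by tropical discs. This Lie algebra has no homology above degree two. Up to an explicit sign, the open Gromov--Witten invariants of $X$ are the graded dimensions of its second homology, and they count certain lattice paths, each with weight one. We deduce which invariants vanish, the exact domain of convergence of the SYZ mirror, and the asymptotics in large degree. For a general toric Calabi--Yau manifold we obtain a signed count of trees, and we show that the signs cannot be removed.
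\end{abstract}

\maketitle

\section{Introduction}

The mirror of a toric Calabi--Yau manifold is a hypersurface $uv=f$, and the function $f$ has two descriptions. In the Gross--Siebert program \cite{GS11,GS14} it is a slab function, normalized by asking that $\log f$ have no term independent of the torus coordinates. In the SYZ construction of Chan--Lau--Leung \cite{CLL} its coefficients are open Gromov--Witten invariants. Lau \cite{Lau} deduced from the open mirror theorem \cite{CLT,CCLT} that the two descriptions agree.

These results compute $f$ by a recursion or by inverting hypergeometric series. Both procedures involve cancellation, so they do not reveal the sign or the size of an invariant, or whether it vanishes. Gross and Siebert proposed that $f$ counts tropical discs \cite{GS14}, and the need for a theory of such counts is noted in \cite[Remark 6.4]{Lau}. This paper gives a count without cancellation for canonical bundles of toric Fano manifolds of every dimension.

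Let $Y$ be a smooth toric Fano variety of dimension $d$, with primitive ray generators $v_1,\dots,v_m\in\Z^d$ and toric divisors $D_1,\dots,D_m$. For $a\in\Z^m$ put $|a|=\sum a_i$ and $\partial a=\sum a_iv_i$. We identify $\alpha\in H_2(Y)$ with $(D_i\cdot\alpha)_i\in\ker\partial$, so that $|\alpha|=c_1(Y)\cdot\alpha$. The slab function of $X=K_Y$ at the zero section is
\begin{equation}\label{eq:f}
f=\sum_{\alpha}n_{\beta_0+\alpha}\,q^\alpha+\sum_{i=1}^m q_iz^{v_i}.
\end{equation}
Here $\beta_0$ is the basic disc class meeting the zero section, $n_\beta$ is the open Gromov--Witten invariant of the class $\beta$, and $q^a=\prod q_i^{a_i}$.

By a \emph{tropical disc} we mean a combinatorial type: a rooted planar binary tree with leaves directed by the vectors $v_i$, such that the balancing condition gives every edge, the root included, a nonzero direction. Let $\g$ be the $\Q$-span of tropical discs modulo antisymmetry and the Jacobi relation, where a tree with an edge of direction zero is read as $0$. Joining discs at their roots makes $\g$ an $\N^m$-graded Lie algebra. Equivalently, if $L$ is the free Lie algebra on $m$ generators, then
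\begin{equation}\label{eq:g}
\g=L\big/\big(\text{the ideal generated by all }L_a\text{ with }\partial a=0\big).
\end{equation}

Fix any injective homomorphism $\xi:\Z^d\to\R$, regarded as a height. An \emph{excursion} is a nonempty closed lattice path with steps among the $v_i$ which starts at $0$ and never goes below its starting point. It is \emph{minimal} if no proper subpath is a translate of an excursion. The \emph{content} of a path is the vector in $\N^m$ recording how often each step is used.

\begin{thm}\label{thm:main}
Let $Y$ be a smooth toric Fano variety and $X=K_Y$.
\begin{enumerate}
\item The slab function is
$$f=\prod_{a\in\N^m\setminus\{0\}}\Big(1-(-1)^{|a|}q^az^{\partial a}\Big)^{\dim\g_a}.$$
\item We have $H_p(\g)=0$ for $p\ge3$, and $H_2(\g)$ is concentrated in degrees belonging to $H_2(Y)$. For every $\alpha\neq0$ in $H_2(Y)$,
\begin{align*}
(-1)^{c_1(Y)\cdot\alpha}\,n_{\beta_0+\alpha}&=\dim H_2(\g)_\alpha\\
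&=\#\{\text{minimal excursions of content }\alpha\}.
\end{align*}
\item The subalgebra $\g_+=\bigoplus_{\xi(\partial a)>0}\g_a$ is a free Lie algebra.
\end{enumerate}
\end{thm}

Thus the equality of \eqref{eq:f} with the product in (1) is the Euler--Poincar\'e identity of $\g$. The normalization condition says that no disc has zero boundary. The open invariants count the relations that are needed to achieve this.

\begin{cor}\label{cor:nonzero}
For $\alpha\neq0$, the invariant $n_{\beta_0+\alpha}$ is nonzero if and only if $D_i\cdot\alpha\ge0$ for all $i$ and $\alpha$ is not of the form $k(e_i+e_j)$ with $v_i=-v_j$ and $k\ge2$.
\end{cor}

Positivity also controls the analysis. For $q\in\R_{>0}^m$, the function $W(z)=\sum q_iz^{v_i}$ attains its minimum $w_*$ on $\R_{>0}^d$ at a unique point $z_*$. Put $p_i=q_iz_*^{v_i}/w_*$ and $P(z)=\sum p_iz^{v_i}$. Let $\T\subset(\C^\times)^d$ be the unit torus with its Haar probability measure, and define
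$$M(q)=w_*\exp\int_\T\log|1-P|,\qquad c=\frac{(2\pi)^{-d/2}}{\sqrt{\det\sum_ip_iv_iv_i^{\mathsf T}}}.$$
For $d\ge3$ put $\gamma=\int_\T(1-P)^{-1}$. Let $\iota$ be the Fano index of $Y$.

\begin{thm}\label{thm:asym}
Let $d\ge2$ and $q\in\R^m_{>0}$. As $k\to\infty$ through multiples of $\iota$,
$$\sum_{c_1(Y)\cdot\alpha=k}|n_{\beta_0+\alpha}|\,q^\alpha\ \sim\ \iota\,w_*\,M(q)^{k-1}\cdot
\begin{cases}c^{-1}(k\log k)^{-2},&d=2,\\ c\,(\gamma k)^{-1-d/2},&d\ge3.\end{cases}$$
In particular the slab function converges absolutely at $q\in(\C^\times)^m$ if and only if $M(|q_1|,\dots,|q_m|)\le1$. If $q$ is positive and $M(q)=1$, then $f(-q,z)=w_*-W(z)$, so the mirror has a node.
\end{thm}

Now let $X$ be any semi-projective toric Calabi--Yau manifold, and let $v_0,\dots,v_m$ be the lattice points of its polytope, with basic disc classes $\beta_0,\dots,\beta_m$. An \emph{excursion tree} is a finite rooted planar tree with vertices labelled by $0,\dots,m$, subject to one rule. If a vertex labelled $l$ has children labelled $i_1,\dots,i_k$ from left to right, with $k\geq1$, then the vectors $v_{i_1}-v_l,\dots,v_{i_k}-v_l$ are nonzero and are the steps of a minimal excursion. The \emph{class} of the tree is the sum of $\beta_{\rm child}-\beta_{\rm parent}$ over its edges.

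\begin{thm}\label{thm:trees}
For every semi-projective toric Calabi--Yau manifold,
$$n_{\beta_j+\alpha}=\sum_\tau(-1)^{\#\{\text{edges of }\tau\}},$$
where $\tau$ runs over the finitely many excursion trees of class $\alpha$ with root labelled $j$.
\end{thm}

Example \ref{ex:cube} gives a fourfold for which no change of signs of the K\"ahler parameters makes all the invariants nonnegative. So the positivity in Theorem \ref{thm:main} does not extend to all toric Calabi--Yau manifolds.

For $d=2$, Gr\"afnitz--Ruddat--Zaslow \cite{GRZ} identified the series in \eqref{eq:f} with a theta function. This expresses its coefficients by broken lines in a recursively constructed scattering diagram. Integrality and positivity of mirror maps, as opposed to their inverses, are discussed in \cite{BS}. Ruddat--Siebert \cite{RS} related the normalization condition to periods and to analyticity near the large radius limit. Mahler measures and conifold points were connected with the growth of local invariants, mainly for threefolds, in \cite{RV,KZ,St,DK}.

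The combinatorial tools are classical. We use the Wiener--Hopf factorization of random walks \cite{Sp}, the enumeration of words avoiding non-overlapping patterns \cite{GJ,An}, and a variant of the Lyndon bracketing \cite{Re}. Lagrange inversion writes $n_{\beta_0+\alpha}$ as an alternating sum over partitions into zero-sum blocks. Sums of that shape count weighted plane trees and differentials with prescribed residues \cite{Ko,GT,CP}, and our statements on signs and vanishing are close in spirit to those works.

\begin{remark}
The only input from symplectic geometry is Theorem \ref{thm:Lau} below. Our results are equalities of numbers, and we do not construct a bijection between excursions and holomorphic discs.
\end{remark}

\section{Setup and notations}\label{sect:setup}

Let $v_0,\dots,v_m$ be the lattice points of a $d$-dimensional lattice polytope in $\R^d$. Fix a unimodular triangulation whose maximal cells are the domains of linearity of a convex function $\varphi$. The cone over this triangulation is the fan of a semi-projective toric Calabi--Yau manifold $X$ of dimension $d+1$. For $X=K_Y$ we have $v_0=0$, and $v_1,\dots,v_m$ are the vertices of the polytope.

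Let $T$ be a regular moment-map fiber. The group $\pi_2(X,T)$ is free on the basic disc classes $\beta_0,\dots,\beta_m$. A class $\beta=\sum a_i\beta_i$ has Maslov index zero when $\sum a_i=0$, and we then write $\partial\beta=\sum a_iv_i$. The classes of Maslov index zero with $\partial\beta=0$ form $H_2(X)$.

To a class $\beta$ of Maslov index zero we attach a monomial $y^\beta$, and we write $y^\alpha=q^\alpha$ for $\alpha\in H_2(X)$. In the coordinates of \cite{Lau}, $y^{\beta_i-\beta_j}=q^{C_i-C_j}z^{v_i-v_j}$. For $K_Y$ we write $y^{\beta_i-\beta_0}=q_iz^{v_i}$; a rescaling of $z$ sets $d$ of the $q_i$ equal to $1$.

For each $j$, subtract an affine function from $\varphi$ to get a function $\varphi_j$ with $\varphi_j(v_j)=0$ and $\varphi_j(v_i)>0$ for $i\ne j$. After scaling $\varphi$ we may assume that $\varphi_j(v_i)\ge1$ whenever $i\neq j$. Put
$$\deg_j\Big(\sum a_i\beta_i\Big)=\sum a_i\varphi_j(v_i).$$
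On $H_2(X)$ this degree is independent of $j$, and it is the area for a K\"ahler class.

Let $\fm_j$ consist of the series $\sum c_\beta y^\beta$ with $c_\beta\in\Q$ and $\deg_j\beta>0$ which have finitely many terms below any given degree. Logarithms of elements of $1+\fm_j$ are defined by the usual power series.

\section{Slab functions and open GW invariants}

For a disc class $\beta$ of Maslov index two, $n_\beta$ is the virtual number of stable discs of class $\beta$ whose boundary passes through a given point of $T$; see \cite{CLL}. Put
$$N_i=\sum_\alpha n_{\beta_i+\alpha}\,q^\alpha,\qquad f_j=\sum_{i=0}^mN_i\,y^{\beta_i-\beta_j}.$$
Only effective classes $\alpha$ contribute, and $n_{\beta_i}=1$. Hence $f_j\in1+\fm_j$.

\begin{defn}[Gross--Siebert]
An element of $1+\fm_j$ is \emph{normalized} if its logarithm has no term $y^\beta$ with $\partial\beta=0$.
\end{defn}

\begin{thm}[{\cite[Theorem 1.1 and Proposition 6.3]{Lau}}]\label{thm:Lau}
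The series $f_j$ is the Gross--Siebert slab function at $v_j$. In particular it is normalized.
\end{thm}

We will use the following standard uniqueness statement.

\begin{lemma}\label{lem:unique}
Let $f,f'\in1+\fm_j$ be normalized. If $f-f'$ involves only monomials $y^\beta$ with $\partial\beta=0$, then $f=f'$.
\end{lemma}

\begin{proof}
Suppose that $f\ne f'$. Then $\log f-\log f'=\log(1+(f-f')/f')$ has the same terms of lowest degree as $f-f'$. These terms have $\partial\beta=0$, a contradiction.
\end{proof}

\section{Lattice excursions}\label{sect:words}

In this section $v_1,\dots,v_m$ are arbitrary nonzero vectors in $\Z^d$. We encode a path by a word $w=i_1\cdots i_k$ in the letters $1,\dots,m$. Its heights are
$$s_r=\xi(v_{i_1}+\dots+v_{i_r}),\qquad0\le r\le k.$$
Thus $w$ is an excursion if $k>0$, $s_k=0$ and $s_r\ge0$ for all $r$. A \emph{factor} of $w$ is a block of consecutive letters. A word is \emph{reduced} if no factor is an excursion, or equivalently if no factor is a minimal excursion.

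Let $x^w=x_{i_1}\cdots x_{i_k}$ in commuting variables, and put
\begin{gather*}
E=\sum_{w\text{ minimal excursion}}x^w,\qquad R=\sum_{w\text{ reduced}}x^w,\\
K=1+E,\qquad F=K-\sum_ix_i .
\end{gather*}
The sum $R$ includes the empty word.

\begin{lemma}\label{lem:overlap}
A nonempty proper suffix of a minimal excursion is never a prefix of an excursion. Moreover $RF=1$.
\end{lemma}

\begin{proof}
A suffix of an excursion has final height at most $0$. A prefix of an excursion has all heights at least $0$. A nonempty word with both properties is itself an excursion. This proves the first claim.

Append a letter to a reduced word. The result is either a nonempty reduced word, or has the form $we$ with $w$ reduced and $e$ a minimal excursion. In the second case $e$ is unique, since no minimal excursion is a proper suffix of another. Conversely, by the first claim, deleting the last letter of any such $we$ leaves a reduced word. Hence $R\sum_ix_i=(R-1)+RE$, which is $RF=1$.
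\end{proof}

Call a reduced word of length $k$ \emph{ascending} if $s_r>0$ for $0<r\le k$, and \emph{descending} if $s_r>s_k$ for $0\le r<k$. Call a nonempty ascending word \emph{prime} if $s_r>s_k$ for $0<r<k$. Let $R_+$, $R_-$ and $U_+$ be the generating series of ascending, descending and prime words.

Reversing words and replacing $\xi$ by $-\xi$ preserves excursions and exchanges ascending with descending words. Let $U_-$ be the series $U_+$ formed with $-\xi$.

\begin{prop}\label{prop:WH}
We have $R=R_-R_+$ and $R_\pm=(1-U_\pm)^{-1}$. Consequently
\begin{equation}\label{eq:WH}
F=(1-U_+)(1-U_-),
\end{equation}
and $\log F$ has no term $x^a$ with $\partial a=0$.
\end{prop}

\begin{proof}
We make two observations.

First, on any interval of positions, the heights of a reduced word attain their minimum only once. Otherwise the factor between two minima would be an excursion.

Second, a reduced word followed by an ascending word is reduced. Indeed, a factor crossing the junction is strictly lower at the junction than at its end, so it is not an excursion.

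Cutting at the minimum of $s_0,\dots,s_k$ is therefore a bijection from reduced words to pairs consisting of a descending word and an ascending word. So $R=R_-R_+$. Cutting at the minimum of $s_1,\dots,s_k$ is a bijection from nonempty ascending words to pairs consisting of a prime word and an ascending word. So $R_+=1+U_+R_+$, and by symmetry $R_-=1+U_-R_-$.

Equation \eqref{eq:WH} now follows from Lemma \ref{lem:overlap}. Every monomial $x^a$ of $\log(1-U_\pm)$ satisfies $\pm\xi(\partial a)>0$, which gives the last claim.
\end{proof}

\section{Proofs of Theorems \ref{thm:main} and \ref{thm:trees}}

We first identify the slab functions with specializations of $F$. We then show that reduced words form a basis of the enveloping algebra of $\g$.

\begin{proof}[Proof of Theorem \ref{thm:trees}]
Fix $j$, and let $K_j$ and $F_j$ be the series of Section \ref{sect:words} for the steps $v_i-v_j$, $i\ne j$. Substitute
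$$x_i=-N_i\,y^{\beta_i-\beta_j}\in\fm_j .$$
Every monomial of $x_i$ has boundary $v_i-v_j$. So by Proposition \ref{prop:WH} the element
$$F_j(x)=K_j(x)+\sum_{i\ne j}N_i\,y^{\beta_i-\beta_j}$$
is normalized. It differs from $f_j$ by $K_j(x)-N_j$, all of whose monomials have boundary zero. Theorem \ref{thm:Lau} and Lemma \ref{lem:unique} give $f_j=F_j(x)$. That is,
\begin{equation}\label{eq:rec}
N_j=1+\sum_{i_1\cdots i_k}(-1)^k\,q^{\beta_{i_1}+\dots+\beta_{i_k}-k\beta_j}\,N_{i_1}\cdots N_{i_k},
\end{equation}
where the sum is over the minimal excursions with steps $v_i-v_j$.

The exponent of $q$ in \eqref{eq:rec} has degree $\sum_r\varphi_j(v_{i_r})\ge k$. Hence these equations, taken for all $j$, determine the $N_j$ degree by degree. For the same reason an excursion tree of class $\alpha$ has at most $\deg\alpha$ edges, so there are finitely many such trees. Removing the root shows that the signed generating series of excursion trees satisfy \eqref{eq:rec}. They therefore equal the $N_j$.
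\end{proof}

For the rest of this section and in the next, $X=K_Y$. For $i\geq1$ the point $v_i$ is a vertex of the polytope. So there is no closed path with steps $v_l-v_i$, $l\neq i$, and $N_i=1$. The proof above then gives
\begin{equation}\label{eq:fF}
f=F(x)\quad\text{and}\quad N_0=K(x)\qquad\text{at }x_i=-q_iz^{v_i}.
\end{equation}

Let $A$ be the free associative $\Q$-algebra with basis the set of words. It is the enveloping algebra of $L$. Define the \emph{area} of a word of length $k$ by $h(w)=s_1+\dots+s_k$. If $s(w)$ denotes the final height and $|w|$ the length, then
\begin{equation}\label{eq:area}
h(ww')=h(w)+h(w')+|w'|\,s(w).
\end{equation}
Write $w'\prec w$ if the two words have the same content and $h(w')<h(w)$. By \eqref{eq:area}, this partial order is preserved by multiplication on either side. It has no infinite descending chain, since there are finitely many words of each content.

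Call a nonempty word of length $k$ \emph{arched} if $s_r>\frac rks_k$ for $0<r<k$. Minimal excursions and prime words are arched.

\begin{lemma}\label{lem:bracket}
For every arched word $w$ there is an iterated bracket $[w]\in L$ such that $[w]-w$ is a linear combination of words $w'\prec w$.
\end{lemma}

\begin{proof}
We use induction on the length $k$. The case $k=1$ is trivial. For $k>1$ put $\delta_r=s_r-\frac rks_k$, and choose $j$ minimizing $\delta_j$ among $0<j<k$. Write $w=w_1w_2$ with $|w_1|=j$.

Since $\delta_r\ge\delta_j>0$ for $0<r<k$, we have
$$\delta_r>\frac rj\,\delta_j\quad(0<r<j),\qquad\delta_r>\frac{k-r}{k-j}\,\delta_j\quad(j<r<k).$$
These inequalities say that $w_1$ and $w_2$ are arched. By \eqref{eq:area},
$$h(w_1w_2)-h(w_2w_1)=(k-j)s_j-j(s_k-s_j)=k\delta_j>0 .$$
So $[w]=[w_1][w_2]-[w_2][w_1]$ has the required form.
\end{proof}

\begin{prop}\label{prop:basis}
The Lie algebra $\g$ is the quotient of $L$ by the ideal generated by the elements $[e]$, where $e$ runs over the minimal excursions. The reduced words form a basis of its enveloping algebra $\mathcal U(\g)$.
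\end{prop}

\begin{proof}
Let $\g'$ be this quotient. Then $\mathcal U(\g')$ is the quotient of $A$ given by the rewriting rules $e\mapsto e-[e]$. By Lemma \ref{lem:bracket} these rules decrease the order $\prec$. There are no inclusion ambiguities, by minimality, and no overlap ambiguities, by Lemma \ref{lem:overlap}. By the diamond lemma \cite[Theorem 1.2]{Be}, the words to which no rule applies form a basis of $\mathcal U(\g')$. These are the reduced words.

The Poincar\'e--Birkhoff--Witt theorem now gives
\begin{equation}\label{eq:PBW}
\prod_a(1-x^a)^{-\dim\g'_a}=R=F^{-1}.
\end{equation}
So the coefficient of $x^a$ in $-\log F$ is at least $\dim\g'_a$. By Proposition \ref{prop:WH}, $\g'_a=0$ whenever $\partial a=0$. Thus the ideal generated by the $[e]$ contains the ideal in \eqref{eq:g}. The opposite inclusion holds because excursions are closed. Hence $\g'=\g$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
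Part (1) follows from \eqref{eq:fF} and \eqref{eq:PBW}.

For (2), write $\mathcal U=\mathcal U(\g)$. Let $V_1$ and $V_2$ be the graded vector spaces with bases the letters and the minimal excursions. The presentation in Proposition \ref{prop:basis} gives the usual exact sequence of graded left modules
$$\mathcal U\otimes V_2\longrightarrow\mathcal U\otimes V_1\longrightarrow\mathcal U\longrightarrow\Q\longrightarrow0 .$$
The kernel of the first map has Hilbert series $RE-R\sum_i x_i+R-1=RF-1=0$. So this is a free resolution of $\Q$ of length two. Every excursion has at least two letters, so the differentials vanish after applying $\Q\otimes_{\mathcal U}-$. Therefore $H_2(\g)\cong V_2$, and $H_p(\g)=0$ for $p\ge3$. Comparing coefficients in $N_0=K(x)$ finishes the proof of (2).

For (3), consider the products $[w_1]\cdots[w_l]$ with all $w_r$ prime. They lie in $\mathcal U(\g_+)$. In the basis of reduced words, such a product equals the ascending word $w_1\cdots w_l$ plus smaller words. Every ascending word factors uniquely into primes, so these products are linearly independent. They span a free associative algebra with Hilbert series $R_+$.

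On the other hand, take logarithms in \eqref{eq:PBW} and keep the terms with $\xi(\partial a)>0$. This shows that $\mathcal U(\g_+)$ also has Hilbert series $R_+$. So $\mathcal U(\g_+)$ is freely generated by the elements $[w]\in\g_+$ with $w$ prime, and $\g_+$ is the free Lie algebra on them.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:nonzero}]
The content of a path has nonnegative entries, so we may assume $\alpha\in\N^m$. Suppose first that the $v_i$ with $\alpha_i>0$ span a line. The $v_i$ are distinct and primitive, so $\alpha=k(e_i+e_j)$ with $v_i=-v_j$ and $\xi(v_i)>0$. Every excursion of this content has the factor $ij$. Hence a minimal one exists exactly when $k=1$.

Otherwise, choose a linear map to $\R^2$ which kills none of these $v_i$ and is surjective on their span. List the steps, with multiplicities $\alpha_i$, in order of the arguments of their images. The projected path runs once around a convex polygon with nonempty interior. So the path itself is closed and self-avoiding. Started at its lowest point, it is a minimal excursion.
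\end{proof}

\section{Proof of Theorem \ref{thm:asym}}

The plan is to use positivity to show that the conifold point is the only singularity on the circle of convergence, up to an obvious symmetry. We then expand at that point.

Fix $q\in\R_{>0}^m$ and assume $d\ge2$. We have $\sum p_i=1$ and $\sum p_iv_i=0$. Write
$$K(tp)=1+\sum_{k\ge2}b_kt^k,\qquad\lambda(t)=K(tp)/t .$$
Since $q^\alpha=w_*^{|\alpha|}p^\alpha$ for $\alpha\in H_2(Y)$, the sum in Theorem \ref{thm:asym} equals $w_*^kb_k$. Define
$$\mu(\lambda)=\int_\T\log|\lambda-P|\quad(\lambda\ge1),\qquad G(\lambda)=\int_\T\frac1{\lambda-P}\quad(\lambda\in\C\setminus P(\T)).$$

The $v_i$ generate $\Z^d$. So on $\T$ the function $\operatorname{Re}(1-P)$ vanishes only at $z=1$, where it has a nondegenerate minimum. Hence $\mu$ is finite and continuous on $[1,\infty)$, and for $d\ge3$ we have $G(\lambda)\to\gamma$ as $\lambda\downarrow1$.

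Let $r_k\ge0$ be the constant term of $P^k$. For $\lambda>1$,
$$\mu(\lambda)=\log\lambda-\sum_{k\ge1}\frac{r_k}{k\lambda^k},\qquad\mu'(\lambda)=G(\lambda)\geq\frac1\lambda .$$
Put $\rho=e^{-\mu(1)}$, so that $M(q)=w_*/\rho$.

\begin{lemma}\label{lem:real}
The series $K(tp)$ converges for $|t|\le\rho$, and $\lambda(t)=\mu^{-1}(-\log t)$ for $0<t\le\rho$. In particular $K(\rho p)=\rho$. Moreover $\sum_k(k-1)b_k\rho^k\le1$.
\end{lemma}

\begin{proof}
The last claim of Proposition \ref{prop:WH} says that
$$\log K(tp)=\sum_{k\ge1}\frac{r_k}{k}\Big(\frac{t}{K(tp)}\Big)^k .$$
By the implicit function theorem $K(tp)$ converges near $0$, and $\mu(\lambda(t))=-\log t$ for small $t>0$. The function $t\mu^{-1}(-\log t)$ is real analytic on $(0,\rho)$. Since $b_k\ge0$, Pringsheim's theorem shows that the radius of convergence is at least $\rho$. Monotone convergence gives the statement at $t=\rho$. Finally $\lambda$ is decreasing on $(0,\rho)$, and $t^2\lambda'(t)=-1+\sum(k-1)b_kt^k$. This gives the inequality.
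\end{proof}

\begin{lemma}\label{lem:zero}
The only zero of $F$ on the closed polydisc $|x_i|\le\rho p_i$ is $x=\rho p$.
\end{lemma}

\begin{proof}
For $0<t<\rho$ we have $F(tp)=t(\lambda(t)-1)>0$. By Pringsheim's theorem $R(tp)=1/F(tp)$ converges for these $t$. Hence so do $R_\pm(tp)$, and $U_\pm(tp)<1$. It follows that $U_\pm(\rho p)\le1$, and that \eqref{eq:WH} holds on the closed polydisc.

Suppose that $F(x)=0$. By symmetry we may assume $U_+(x)=1$. Then $x^w=(\rho p)^w$ for every prime word $w$, and hence for every ascending word.

Choose $j$ with $\xi(v_j)>0$. The word $j$ is ascending, so $x_j=\rho p_j$. If $v_l$ is not parallel to $v_j$, then the word $j^nl$ is ascending for large $n$, so $x_l=\rho p_l$. Such an $l$ exists because $d\ge2$. Finally, if $v_i=-v_j$, then $j^nli$ is ascending for large $n$, so $x_i=\rho p_i$.
\end{proof}

\begin{lemma}\label{lem:cont}
The function $\lambda(t)$ extends holomorphically across every point $t_0$ with $|t_0|=\rho$ and $t_0^\iota\ne\rho^\iota$.
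\end{lemma}

\begin{proof}
For $z\in\T$ we have $t(\lambda(t)-P(z))=F(x)$, where $x_i=tp_iz^{v_i}$. If $x=\rho p$, then $(t/\rho)^{|\alpha|}=1$ for all $\alpha\in H_2(Y)$, so $t^\iota=\rho^\iota$. By Lemma \ref{lem:zero}, $\lambda(t)\notin P(\T)$ for $0<|t|<\rho$ and for $t=t_0$.

The identity
$$t\lambda'(t)\,G(\lambda(t))=-1$$
holds on $(0,\rho)$, and hence on the punctured disc. Lemma \ref{lem:real} gives $|t\lambda'(t)|\le2/|t|$. So $G(\lambda(t_0))\ne0$, and a primitive $\widetilde\mu$ of $G$ near $\lambda(t_0)$ is locally invertible. The function $\widetilde\mu(\lambda(t))+\log t$ is constant for $t$ near $t_0$ with $|t|<\rho$. Solving for $\lambda$ gives the extension.
\end{proof}

It remains to study the point $t=\rho$. Put $\sigma(u)=\mu(1+u)-\mu(1)$, so that
$$u=\lambda(t)-1\quad\text{corresponds to}\quad\sigma=\log(\rho/t).$$
Let $\ell=\lfloor d/2\rfloor+1$ and $\nu=\ell-d/2\in\{\frac12,1\}$.

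\begin{lemma}\label{lem:local}
For small $\epsilon>0$, the function $\sigma$ extends holomorphically to the sector $S=\{0<|u|<\epsilon,\ |\arg u|<3\pi/4\}$. As $u\to0$ in $S$,
$$\sigma^{(\ell)}(u)\sim(-1)^{\ell-1}\,\Gamma(\nu)\,c\,u^{-\nu}.$$
\end{lemma}

\begin{proof}
Write $z=e^{i\theta}$. Then $1-P=\frac12\sum_jp_j\langle v_j,\theta\rangle^2+O(|\theta|^3)$. By the holomorphic Morse lemma there are coordinates $\zeta$ near $\theta=0$, with real linear part, in which $1-P=\zeta_1^2+\dots+\zeta_d^2$.

Near the origin, $\T$ is a graph $\operatorname{Im}\zeta=\eta(\operatorname{Re}\zeta)$, where $\eta$ vanishes to second order. Multiply $\eta$ by a cutoff function which is $0$ near the origin and $1$ outside a small ball. Along the resulting linear homotopy of cycles, $\operatorname{Re}(1-P)>0$ away from the origin. So for $u>0$ the integral $\sigma'(u)=G(1+u)$ is unchanged, and
$$\sigma'(u)=\int_{\zeta\in\R^d,\ |\zeta|\le\delta}\frac{J(\zeta)\,d\zeta}{u+|\zeta|^2}+(\text{a function holomorphic at }u=0).$$
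Here $\delta>0$ is small, $J$ is holomorphic, and $J(0)=\pi^{-d/2}c$. This formula continues $\sigma'$, and hence $\sigma$, to $S$.

Differentiate $\ell-1$ times and rescale $\zeta$ by $|u|^{1/2}$. On $S$, the quantity $|u+|\zeta|^2|$ is at least a constant times $|u|+|\zeta|^2$. Since $2\ell>d$, dominated convergence applies. The claim follows from
$$(\ell-1)!\int_{\R^d}\frac{d\zeta}{(u+|\zeta|^2)^\ell}=\pi^{d/2}\,\Gamma(\nu)\,u^{-\nu}.$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:asym}]
Integrate the estimate of Lemma \ref{lem:local} in $S$. For $d=2$ this gives
$$\sigma'\sim c\log(1/u),\qquad\sigma\sim c\,u\log(1/u).$$
For $d\ge3$ it gives $\sigma'\to\gamma$, $\sigma\sim\gamma u$, and $\sigma^{(j)}=O(\log(1/|u|))$ for $1<j<\ell$.

In both cases $u\sigma'/\sigma\to1$. So, after shrinking $\epsilon$, the map $\log u\mapsto\log\sigma$ has derivative within $1/10$ of $1$ on a half-strip of half-width $3\pi/4$. It is also real on the real axis. It is therefore injective, and its image contains a half-strip of half-width $2\pi/3$. Thus the inverse function $u(\sigma)$ is holomorphic for small $\sigma\neq0$ with $|\arg\sigma|<2\pi/3$. By Lemma \ref{lem:real} it continues $\lambda(\rho e^{-\sigma})-1$.

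The derivative $d^\ell u/d\sigma^\ell$ equals $-\sigma^{(\ell)}/(\sigma')^{\ell+1}$ plus a polynomial in $1/\sigma'$ and $\sigma'',\dots,\sigma^{(\ell-1)}$. This polynomial is zero when $\ell=2$. Since $t\,d/dt=-d/d\sigma$, we obtain, as $\sigma\to0$ in the sector,
\begin{equation}\label{eq:sing}
\Big(t\frac{d}{dt}\Big)^\ell\lambda\ \sim\
\begin{cases}c^{-1}\sigma^{-1}\big(\log(1/\sigma)\big)^{-2},&d=2,\\ \Gamma(\nu)\,c\,\gamma^{-1-d/2}\,\sigma^{-\nu},&d\ge3.\end{cases}
\end{equation}

Now consider
$$B=t\Big(t\frac d{dt}\Big)^\ell\lambda=(-1)^\ell+\sum_k(k-1)^\ell b_kt^k .$$
It is a power series in $Z=(t/\rho)^\iota$, and $\sigma\sim(1-Z)/\iota$ near $Z=1$. By Lemma \ref{lem:cont} and the continuation just constructed, $B$ is holomorphic on a domain
$$\{|Z|<1+\epsilon',\ Z\ne1,\ |\arg(1-Z)|<\tfrac\pi2+\epsilon'\}.$$

We apply the transfer theorem \cite[Theorems VI.1--VI.3]{FS}. It states that if a holomorphic function on such a domain is asymptotic to $(1-Z)^{-\nu}\big(\log\frac1{1-Z}\big)^{\kappa}$ at $Z=1$, with $\nu>0$ and $\kappa\in\R$, then its $n$-th coefficient is asymptotic to $n^{\nu-1}(\log n)^\kappa/\Gamma(\nu)$. Taking $n=k/\iota$ and using \eqref{eq:sing}, we get
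$$b_k\rho^k\sim\iota\rho\cdot\begin{cases}c^{-1}(k\log k)^{-2},&d=2,\\c\,(\gamma k)^{-1-d/2},&d\ge3.\end{cases}$$
Since $M(q)=w_*/\rho$, this is the stated formula.

The right side is summable in $k$, so $\sum_k w_*^kb_k$ converges exactly when $M(q)\le1$. If $M(q)=1$, then $K(q)=K(\rho p)=\rho=w_*$. Hence $f(-q,z)=w_*-W(z)$ by \eqref{eq:fF}. This function has a nondegenerate critical point at $z_*$ with value zero.
\end{proof}

\section{Examples}

\begin{example}
$X=K_{\bP^1}$. The steps are $\pm1$, and the only minimal excursion is one step up followed by one step down. So $\g$ is abelian of dimension two. Theorem \ref{thm:main} reads
$$1+q_1q_2+q_1z+q_2z^{-1}=(1+q_1z)(1+q_2z^{-1}).$$
The slab function is a polynomial, which is why Theorem \ref{thm:asym} requires $d\ge2$.
\end{example}

\begin{example}
$X=K_{\bP^2}$. Here $v_1+v_2+v_3=0$. Take $\xi(v_1)=1$ and $\xi(v_2)=\sqrt2$. The minimal excursions of degree one are $123$ and $213$. Those of degree two are
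$$112233,\qquad221133,\qquad211323,\qquad122313,\qquad223113 .$$
This agrees with the series $N_0=1-2Q+5Q^2-32Q^3+\cdots$, where $Q=q_1q_2q_3$.

For $\bP^d$, the relations of degree one form the whole multilinear part of the free Lie algebra on $d+1$ generators. So the first invariant of $K_{\bP^d}$ is $(-1)^{d+1}d!$.
\end{example}

\begin{example}
$X=K_{\bP^1\times\bP^1}$. Take all $q_i=1$. Then $w_*=4$, $\iota=2$ and $c=1/\pi$. The number $\log M$ is the logarithmic Mahler measure of $4-z_1-z_1^{-1}-z_2-z_2^{-1}$. This is classically equal to $4\mathsf G/\pi$, where $\mathsf G$ is Catalan's constant. So for even $k$,
$$\sum_{c_1\cdot\alpha=k}n_{\beta_0+\alpha}\ \sim\ \frac{8\pi\,e^{4\mathsf G(k-1)/\pi}}{(k\log k)^2}.$$
\end{example}

\begin{example}\label{ex:cube}
Let $X$ be the fourfold given by a regular unimodular triangulation of the cube $[-1,1]^3$. We show that no homomorphism $\varepsilon:H_2(X)\to\Z/2$ satisfies $(-1)^{\varepsilon(\alpha)}n_{\beta_j+\alpha}\ge0$ for all $j$ and $\alpha$.

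Let $\Delta$ be a lattice segment or triangle in the cube whose only lattice points are its $k$ vertices and its barycenter $v_j$, where $k=2$ or $3$. Let $\alpha$ be the sum of $\beta_i-\beta_j$ over the vertices $v_i$ of $\Delta$.

The distance to $\Delta$ is a convex function. It pairs to zero with $\alpha$, and nonnegatively with the class contributed by each vertex of an excursion tree. Descending from the root, we see that a tree of class $\alpha$ with root $j$ has all its labels in $\Delta$. So it consists of the root and $k$ leaves. Theorem \ref{thm:trees} gives $n_{\beta_j+\alpha}=1$ for a segment and $n_{\beta_j+\alpha}=-2$ for a triangle.

Suppose that $\varepsilon$ exists. Extend it to $\pi_2(X,T)$, that is, to a function on the lattice points of the cube. The segments parallel to the axes show that $\varepsilon$ descends to $(\Z/2)^3$. Each triangle shows that $\varepsilon$ sums to $1$ over its four lattice points.

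Each of the seven linear planes of $(\Z/2)^3$ is the reduction of such a triangle centered at $0$. To see this, lift its three nonzero vectors to vectors with entries $0,\pm1$ and sum zero. Adding the seven equations gives $\sum_{(\Z/2)^3}\varepsilon=1$. But two horizontal triangles, centered at $0$ and at $(0,0,1)$, give $\sum_{(\Z/2)^3}\varepsilon=0$. This is a contradiction.
\end{example}

\end{document}
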